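# Termination of Deterministic Integer Loops with Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination of linear-constraint loops over the integers was recently shown to be undecidable if a state may have two successors. For deterministic loops, it is decidable if the update stays close to an integer matrix. The general deterministic case is open, and it contains all affine loops that use division by a constant. We prove that termination is decidable whenever the non-integral part of the update is contracting, as in binary search. For expanding updates, we give a reduction from Hilbert's tenth problem. It shows that termination is undecidable, provided that a weak form of the Matthews–Watts conjecture holds for a single map such as $x\mapsto\lfloor 3x/2\rfloor$.

## 1 Introduction

Termination of loops with a conjunctive linear guard and an affine update is decidable over the reals, the rationals, and the integers [4, 7, 12]. Linear-constraint loops are more general, since they describe the update by inequations as well [2, 3]. Their termination is decidable over the reals [13, 15] and undecidable over the integers [13, 14].

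The integer result relies on non-determinism. Zhao, Zhao, and Gan [13] show that two successors per state suffice for undecidability. They also show that termination is decidable for one successor per state, if $x'-Mx$ is bounded for some *integer* matrix $M$. They ask whether deterministic loops remain decidable without this hypothesis. The question matters for program analysis, because an assignment as simple as $x\gets\lfloor x/2\rfloor$ already violates it.

```
while x < y do              while x ≥ 2 and −C ≤ e ≤ C do
  x ← ⌊(x + y)/2⌋             x ← ⌊3x/2⌋
                              y ← ⌊3y/2⌋
                              e ← e + (y mod 2) − (x mod 2)
```
**Fig. 1.** Two Loops with Division (Assignments are Simultaneous)

**Example 1.** The left loop in Fig. 1 is a faulty binary search. Division shrinks the distance $y-x$ until it is 1, and then rounding prevents further progress. We will see that whenever division is contracting, the rounding errors eventually become periodic.

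In the right loop, $x$ runs through a sequence like $2,3,4,6,9,13,19,28,\dots$, whose parities look random. If $y$ starts $u$ steps behind $x$ in this sequence, then it repeats the parities of $x$ with delay $u$. So $e$ stays within $u$ of its initial value, and the loop runs forever if $C$ is large enough. Thus, the initial state stores a number $u$ as a *delay*. We will use further bounded counters to impose polynomial equations on such delays.

We obtain the following results.

- Termination is decidable if every eigenvalue of the update is an algebraic integer or lies, with all its conjugates, in the open unit disc (Thm. 9).
- From a system of Diophantine equations, one can compute a deterministic loop that does not terminate if the system is solvable. If the system is unsolvable, then every infinite run of this loop yields a counterexample to the Matthews–Watts conjecture [10] (Lemmas 12, 16, and 17).
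- Under a weak consequence of this conjecture, termination is undecidable, even for triangular loops with a fixed number of variables and division by 2 only (Thm. 18).

The first two results are unconditional, but the third is not. So we answer the question of [13] only conditionally.

**Structure:** Sect. 2 defines deterministic loops and splits their updates into a linear part and an offset. Sect. 3 contains the decision procedure, and Sect. 4 contains the reduction. Sect. 5 discusses limitations and related work. The proofs are in App. A.

## 2 Deterministic Loops

We fix the loop model in Sect. 2.1. Then Sect. 2.2 shows that determinism forces the update to be affine on residue classes.

### 2.1 Syntax and Semantics

**Definition 2 (Loop).** A *loop* over $d$ variables is a polyhedron
$$Q=\{(x,x')\in\mathbb R^{2d}\mid Ax+Bx'\ge b\},$$
where $A,B,b$ have integer entries. A *step* is an integer point of $Q$. A *run* is a sequence $x_0,x_1,\dots$ in which every pair $(x_n,x_{n+1})$ is a step. The loop *terminates* if it has no infinite run. It is *deterministic* if no two steps have the same source $x$.

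There is no precondition, i.e., a run may start anywhere in $\mathbb Z^d$. We assume that $Q$ has at least one step. This is decidable, and otherwise termination is trivial.

**Definition 3 (Division Loop).** A *division loop* with divisor $q\ge1$ has the form
$$\textbf{while } Gx\ge g\ \textbf{ do }\ x\gets Mx+s+N\lfloor (Kx+t)/q\rfloor ,$$
where all matrices and vectors have integer entries and rounding is componentwise.

Remainders can be expressed by $x \bmod q=x-q\lfloor x/q\rfloor$. To turn a division loop into a loop as in Def. 2, add variables $f$ for the quotients and use the constraints
$$Gx\ge g,\qquad x'=Mx+s+Nf,$$
$$0\le Kx+t-qf\le q-1,\qquad 0\le Kx'+t-qf'\le q-1 .$$
The result is deterministic, and its infinite runs correspond to those of the division loop.

### 2.2 Linear Parts and Offsets

**Definition 4 (Linear Part, Offset).** A matrix $U\in\mathbb Q^{d\times d}$ is a *linear part* of $Q$ if $x'-Ux$ is bounded on $Q$. The *offset* of a step $(x,x')$ is $x'-Ux$.

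The linear part of a division loop is $U_0=M+NK/q$. Its encoding has the linear part $(x,f)\mapsto(U_0x,\,KU_0x/q)$, which only adds the eigenvalue 0.

The following lemma shows that all deterministic loops behave in a similar way.

**Lemma 5 (Offsets Depend on Residues).** Let $Q$ be deterministic.

(a) $Q$ has a linear part.

(b) For every linear part, one can compute a finite set $\Delta\subset\mathbb Q^d$ that contains all offsets. Moreover, one can compute a number $\mu\ge1$ such that any two steps whose sources are congruent modulo $\mu$ have the same offset.

**Example 6.** The left loop in Fig. 1 has the linear part $\left(\begin{smallmatrix}1/2&1/2\\0&1\end{smallmatrix}\right)$. Its offset is $(0,0)$ if $x+y$ is even and $(-\tfrac12,0)$ otherwise. The linear part of the right loop has the eigenvalues $1$ and $3/2$.

## 3 Deciding Termination of Tame Loops

Our goal is to reduce termination to finitely many affine loops without division. This works for the following class.

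**Definition 7 (Tame Loop).** A rational square matrix is *tame* if every monic irreducible factor over $\mathbb Q$ of its characteristic polynomial has integer coefficients or only has roots of modulus less than 1. A loop is *tame* if it has a tame linear part.

All integer matrices are tame, so this includes the decidable class of [13]. The left loop in Fig. 1 is tame, but it has no linear part with integer entries.

A tame matrix splits the state into two components. The contracting component eventually stays in a finite set. The other component evolves by an integer matrix in a suitable basis, so its residues can be tracked with finite memory. By Lemma 5, this finite information determines the offsets.

**Lemma 8 (Periodic Offsets).** Let $Q$ be deterministic with a tame linear part $U$. One can compute a subgroup $\Gamma\subseteq\mathbb Z^d$ with $U\Gamma\subseteq\Gamma$ and a finite set $Z\subset\mathbb Z^d$ with the following property. For every infinite run there are $n_0\ge0$ and $1\le\ell\le|Z|$ such that

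(a) $x_{n_0}\in Z+\Gamma$, and

(b) for all $n\ge n_0$, we have $x_{n+\ell}-x_n\in\Gamma$, and the steps from $x_n$ and $x_{n+\ell}$ have the same offset.

Once the periodic sequence of offsets is fixed, $\ell$ steps form one iteration of an affine integer loop. Termination of such loops is decidable by [7].

**Theorem 9 (Termination of Tame Loops).** Termination over $\mathbb Z$ is decidable for tame deterministic loops.

**Example 10.** For the left loop in Fig. 1, the contracting component is determined by $y-x$. It eventually equals 1, and from then on the offset is always $(-\tfrac12,0)$. The resulting affine loop is the identity on the line $y=x+1$, which proves non-termination.

## 4 Encoding Diophantine Equations by Delays

We now turn to expanding division. Sect. 4.1 states our hypothesis. Sect. 4.2 shows how counters measure a delay and its square, and Sect. 4.3 combines these counters into one loop.

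### 4.1 Isolated Pulses

Fix coprime integers $p>q\ge2$ and let
$$T(x)=\lfloor px/q\rfloor,\qquad \chi(x)=\lfloor (x+q-1)/q\rfloor-\lfloor x/q\rfloor .$$
So $\chi(x)=0$ if $q$ divides $x$, and $\chi(x)=1$ otherwise. We call an occurrence of the value 1 a *pulse*.

The map $T$ is strictly increasing, and $T(x)>x$ holds for $x\ge q$. Hence, the integers $\ge q$ are partitioned into maximal *chains* $o<T(o)<T^2(o)<\dots$.

**Definition 11 (Good Chain).** An integer $o\ge q$ is *good* if for every $L\ge1$ there is a $\tau\ge L$ with
$$\chi(T^\tau(o))=1\qquad\text{and}\qquad \chi(T^n(o))=0\ \text{ whenever } 0<|n-\tau|\le L .$$
A chain is *good* if its elements are good. This is well defined, since $o$ is good iff $T(o)$ is.

> **Hypothesis $\mathrm H(p/q)$.** All but finitely many chains of $T$ are good.

For example, $\mathrm H(3/2)$ states that, apart from finitely many exceptions, the parity sequence of each chain of $\lfloor 3x/2\rfloor$ contains all words $0^L10^L$.

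Matthews and Watts [10] consider maps that have the form $x\mapsto(m_ix-r_i)/q$ on each residue class $i$ modulo $q$, where all $m_i$ are coprime to $q$. They conjecture that every trajectory which is not eventually periodic is uniformly distributed modulo each power of $q$. The map $T$ has this form. We need much less than uniform distribution.

**Lemma 12 (The Conjecture Implies the Hypothesis).** If the trajectory of $o\ge q$ meets every residue class modulo every power of $q$, then $o$ is good. Hence, the Matthews–Watts conjecture for $T$ implies that all chains are good.

### 4.2 Measuring Delays

We compare a variable $x$ with two variables $y$ and $z$, where all three are updated by $T$. A *channel* consists of $y$, $z$, and three counters with the updates
$$e\gets e+\chi(y)-\chi(x),\qquad v\gets v+2\chi(y)+3\chi(z)-5\chi(x),\qquad w\gets w+v .$$

A channel stores $u\in\mathbb Z$ if $y$ repeats the pulses of $x$ with delay $3u$, and $z$ repeats them with delay $-2u$. The weights are chosen such that $2A+3B=5$ has only one solution in $\mathbb N^2$, namely $A=B=1$. This will force $y$ and $z$ to answer an isolated pulse of $x$ with exactly one pulse each.

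Let $\delta_a:\mathbb Z\to\mathbb Z$ be the indicator function of $a$. For $F:\mathbb Z\to\mathbb Z$ whose support is bounded from below, let $(SF)(n)=\sum_{n'<n}F(n')$. Then the responses of $e,v,w$ to a single pulse of $x$ at time 0 are
$$E_u=S(\delta_{3u}-\delta_0),\qquad V_u=S(2\delta_{3u}+3\delta_{-2u}-5\delta_0),\qquad W_u=SV_u .$$

**Lemma 13 (Response to a Pulse).** The functions $E_u,V_u,W_u$ vanish unless $\min\{3u,-2u\}<n\le\max\{3u,-2u\}$. Moreover,
$$\sum_n E_u(n)=-3u\qquad\text{and}\qquad\sum_n W_u(n)=15u^2 .$$

**Example 14.** For $u=1$, the variables $z,x,y$ have pulses at the times $-2,0,3$. The non-zero values of $E_1$ are $-1,-1,-1$. The non-zero values of $W_1$ are $3,6,4,2$, which sum to 15.

### 4.3 From Equations to Loops

A *quadratic system* $P$ consists of equations
$$P_j(u)\;=\;\sum_{i=1}^k\big(a_{ji}u_i^2+b_{ji}u_i\big)+c_j\;=\;0\qquad(1\le j\le m)$$
with integer coefficients. Solvability of quadratic systems over $\mathbb Z$ is undecidable. Indeed, in any Diophantine equation one can name all subterms and replace each equation $u_1u_2=u_3$ by $u_4=u_1+u_2$ and $u_4^2-u_1^2-u_2^2=2u_3$. By starting from a Diophantine definition of an undecidable set [9], one even obtains an undecidable family in which only $c_1$ varies.

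We use one channel for each unknown. A counter $r_j$ adds up their responses, such that each pulse of $x$ contributes $15P_j(u)$ to $r_j$.

Bounding $r_j$ would not suffice, since contributions of different pulses could cancel. We have to force $r_j$ to return to its previous value after a single isolated pulse, and the same holds for $w_1,\dots,w_k$. Therefore, each of these $k+m$ counters is summed once more in a bounded counter $h_l$. In the intended run, an auxiliary channel cancels the resulting drift of $h_l$.

**Definition 15 (The Loop $\mathcal L_P$).** The loop $\mathcal L_P$ has the variables $x$ and $C$, the channels $(y_i,z_i,e_i,v_i,w_i)$ for $1\le i\le 2k+m$, and the counters $r_1,\dots,r_m$ and $h_1,\dots,h_{k+m}$. We abbreviate
$$(\rho_1,\dots,\rho_{k+m})=(w_1,\dots,w_k,r_1,\dots,r_m),\qquad g_j=\sum_{i=1}^k\big(a_{ji}w_i-5b_{ji}e_i\big).$$
The guard is
$$x\ge q\ \wedge\ \bigwedge_{i=1}^{2k+m}-C\le w_i\le C\ \wedge\ \bigwedge_{l=1}^{k+m}-C\le h_l\le C .$$
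The variable $C$ is not changed. The other variables are updated simultaneously by
$$\begin{aligned}
x&\gets T(x), & e_i&\gets e_i+\chi(y_i)-\chi(x),\\
y_i&\gets T(y_i), & v_i&\gets v_i+2\chi(y_i)+3\chi(z_i)-5\chi(x),\\
z_i&\gets T(z_i), & w_i&\gets w_i+v_i,\\
r_j&\gets r_j+g_j+15c_j\,\chi(x), & h_l&\gets h_l+3\rho_l+e_{k+l}.
\end{aligned}$$

This is a division loop with divisor $q$. Its linear part is triangular and has the eigenvalues $1$ and $p/q$.

The counters depend linearly on the pulses. So the responses to different pulses may overlap without disturbing each other, and the next lemma needs no assumption on the chain.

**Lemma 16 (Solutions Yield Runs).** If $P$ has an integer solution, then there is an $n_0\in\mathbb N$ such that for every $o\ge q$, $\mathcal L_P$ has an infinite run which starts with $x=T^{n_0}(o)$.

In an arbitrary infinite run, $y_i$ and $z_i$ need not be delayed copies of $x$. However, the guard limits their number of pulses while $x$ has none. This allows us to read off a solution near a sufficiently isolated pulse of $x$.

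**Lemma 17 (Runs Yield Solutions).** If $\mathcal L_P$ has an infinite run in which the initial value of $x$ is good, then $P$ has an integer solution.

To tolerate finitely many chains that are not good, we run several copies of $\mathcal L_P$ on distinct chains.

**Theorem 18 (Conditional Undecidability).** Assume $\mathrm H(p/q)$. Then termination is undecidable for division loops with divisor $q$ whose linear part is triangular with the eigenvalues $1$ and $p/q$. This holds for a fixed number of variables. In particular, termination of deterministic linear-constraint loops over $\mathbb Z$ is undecidable if $\mathrm H(p/q)$ holds for at least one pair $p,q$.

Thm. 9 and Thm. 18 give matching conditions for non-negative rational eigenvalues.

**Corollary 19 (Classification by Eigenvalues).** Let $\Lambda\subseteq\mathbb Q_{\ge0}$ with $1\in\Lambda$, and consider the division loops whose linear part has all its eigenvalues in $\Lambda$.

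(a) If $\Lambda$ contains no non-integer $\lambda>1$, then termination is decidable.

(b) If $\Lambda$ contains a non-integer $\lambda>1$ that satisfies $\mathrm H(\lambda)$, then termination is undecidable.

## 5 Conclusion and Related Work

We extended decidability of termination for deterministic integer loops from integer matrices to all tame matrices. For expanding division, we showed that delays between copies of one trajectory can encode arbitrary Diophantine equations. Consequently, an algorithm for all deterministic loops can only exist if the Matthews–Watts conjecture fails for every map $\lfloor px/q\rfloor$ with coprime $p>q\ge2$, and on infinitely many chains of each of them.

The main limitation is that we cannot prove $\mathrm H(p/q)$ for any $p/q$. Questions on the residues along such trajectories are closely related to Mahler's open problem on the powers of $3/2$ [8]. Moreover, we give no complexity bound for Thm. 9, whereas [13] proves PSPACE-completeness for integer matrices.

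### 5.1 Related Work

Ben-Amram, Genaim, and Masud [2] proved undecidability for several extensions of integer loops, e.g., with a piecewise linear update. Division loops have the same linear part in all states and a conjunctive guard, so they cannot branch on a zero test. Without division, termination was shown to be decidable for triangular integer loops in [6] and for all affine integer loops in [7]. Our procedure uses [7] as a subroutine.

The closest work is [13], which poses our question and decides the case of integer matrices (Thm. 65). Its undecidability proof uses position and velocity counters as clocks. The independent proof in [14] checks the timing of events by weighted sums. Our iterated sums play a similar role, and the link between vanishing moments and finitely supported iterated sums is classical. In both [13] and [14], the events are chosen non-deterministically. In our reduction they are dictated by the dynamics, and the initial state only has to choose the delays and the initial counter values.

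Carelli [5] relates integer loops to generalized Collatz maps and obtains decidability for one variable under a conjecture on such maps. Thm. 18 shows that with more variables, a conjecture of this kind implies undecidability. For the variant of $T$ that rounds upwards, a normality conjecture is stated and tested experimentally in [1].

## A Proofs

### Proof of Lemma 5

Let $R=\{(u,v)\mid Au+Bv\ge0\}$ be the recession cone of $Q$, and let $Y$ be its linear span. Adding an integer point of $R$ to a step yields a step. Every integer point of $Y$ is a difference of two integer points of $R$. To see this, add a large multiple of an integer point from the relative interior of $R$. Let $\pi$ be the projection onto the first $d$ coordinates.

(a) Suppose that $\pi$ is not injective on $Y$. As $Y$ is rational, it contains an integer point $(0,v)=c_1-c_2$ with $v\neq0$ and $c_1,c_2\in R\cap\mathbb Z^{2d}$. Adding $c_1$ and $c_2$ to any step gives two distinct steps with the same source. This contradicts determinism.

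Hence, $Y$ is the graph of a rational linear map on $\pi(Y)$. Extend this map to $U\in\mathbb Q^{d\times d}$. Since $Q$ is the sum of a polytope and $R$, the vector $x'-Ux$ is bounded on $Q$.

(b) Let $U$ be any linear part. Bounds on $x'-Ux$ can be computed by linear programming. The denominators of all offsets divide the common denominator of $U$. This yields $\Delta$.

Boundedness implies $v=Uu$ for all $(u,v)\in R$. So adding a point of $R$ to a step does not change its offset. Let $D=\pi(Y\cap\mathbb Z^{2d})$, and consider two steps $(x,x')$ and $(y,y')$ with $x-y\in D$. Write $x-y=\pi(c_1-c_2)$ with $c_1,c_2\in R\cap\mathbb Z^{2d}$. Then $(x,x')+c_2$ and $(y,y')+c_1$ are steps with the same source, so they are equal. Thus, $(x,x')$ and $(y,y')$ have the same offset.

The polyhedron $Q$ lies within bounded distance of $Y$, and the image of $\mathbb Z^{2d}$ in $\mathbb R^{2d}/Y$ is discrete. So the sources of all steps lie in finitely many cosets of $D$. As $\mathbb Z^d/D$ is a finitely generated abelian group, there is a $\mu\ge1$ such that these cosets remain distinct modulo $D+\mu\mathbb Z^d$. This $\mu$ has the required property.

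For any fixed $\mu$, the required property is a sentence of Presburger arithmetic. So a suitable $\mu$ can be found by enumeration. ∎

### Proof of Lemma 8

Take $\Delta$ and $\mu$ from Lemma 5. Write the characteristic polynomial of $U$ as $f_1f_2$, where $f_1$ is the product of all monic irreducible factors with integer coefficients, counted with multiplicity. Then $f_1$ and $f_2$ are coprime, and all roots of $f_2$ have modulus less than 1. We obtain the $U$-invariant decomposition $\mathbb Q^d=X_1\oplus X_2$ with $X_i=\ker f_i(U)$. Let $\pi_2$ be the projection onto $X_2$, which commutes with $U$.

*Construction of $\Gamma$.* Let $\Gamma_0=\mathbb Z^d\cap X_1$ and $\Gamma_1=\sum_{i<d}U^i\Gamma_0$. Since $f_1$ is monic with integer coefficients and $f_1(U)$ vanishes on $X_1$, we have $U\Gamma_1\subseteq\Gamma_1$. Let $\Gamma$ be a positive integer multiple of $\Gamma_1$ with $\Gamma\subseteq\mu\mathbb Z^d$. Then $U\Gamma\subseteq\Gamma$, and $\Gamma$ has finite index in $\Gamma_0$.

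*Construction of $Z$.* We use the maximum norm and its operator norm. Search for an $i_0\ge1$ with $\|U^{i_0}\pi_2\|\le\frac12$. Then
$$\sum_{i\ge0}\|U^i\pi_2\|\ \le\ \kappa:=2\sum_{i<i_0}\|U^i\pi_2\| .$$
Let
$$X=\{x\in\mathbb Z^d\mid \|\pi_2x\|\le 1+\kappa\max_{\omega\in\Delta}\|\omega\|\}.$$
The set $\pi_2(X)$ is finite, as it is a bounded subset of the lattice $\pi_2(\mathbb Z^d)$. Every non-empty fiber of $\pi_2$ in $\mathbb Z^d$ is a coset of $\Gamma_0$. So $X$ is a union of finitely many cosets of $\Gamma$, and we can compute a set $Z$ of representatives.

*Periodicity.* Consider an infinite run with the offsets $\omega_0,\omega_1,\dots$. We have
$$\pi_2x_n=U^n\pi_2x_0+\sum_{i<n}U^{n-1-i}\pi_2\,\omega_i ,$$
and thus $x_n\in X$ for all sufficiently large $n$. By the pigeonhole principle, there are $n_0$ and $1\le\ell\le|Z|$ with $x_{n_0}\in X=Z+\Gamma$ and $x_{n_0+\ell}-x_{n_0}\in\Gamma$.

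Whenever $x_{n+\ell}-x_n\in\Gamma\subseteq\mu\mathbb Z^d$, Lemma 5 gives $\omega_{n+\ell}=\omega_n$. Then $x_{n+\ell+1}-x_{n+1}=U(x_{n+\ell}-x_n)\in\Gamma$. So (b) follows by induction on $n$. ∎

### Proof of Theorem 9

We use the following result of [7]. It is decidable whether a loop with an affine update with integer coefficients and a conjunction of linear inequations as its guard terminates on all integer inputs.

Tameness of a matrix and boundedness of $x'-Ux$ on $Q$ are decidable. So we can find a tame linear part $U$ by enumeration. Compute $\Delta$, $\Gamma$, and $Z$ by Lemmas 5 and 8.

Consider all tuples $(z,\omega_0,\dots,\omega_{\ell-1})\in Z\times\Delta^\ell$ with $1\le\ell\le|Z|$. For each tuple, define the affine maps $\varphi_0(x)=x$ and $\varphi_{i+1}(x)=U\varphi_i(x)+\omega_i$. Keep the tuple if $\varphi_i(z)\in\mathbb Z^d$ for all $i\le\ell$ and $\varphi_\ell(z)-z\in\Gamma$.

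For such a tuple, $U\Gamma\subseteq\Gamma$ implies that every $\varphi_i$ maps $z+\Gamma$ into $\mathbb Z^d$, and that $\varphi_\ell$ maps $z+\Gamma$ into itself. Consider the following loop on $z+\Gamma$:
$$\textbf{while }\ \bigwedge_{i<\ell}\big(\varphi_i(x),\varphi_{i+1}(x)\big)\in Q\ \textbf{ do }\ x\gets\varphi_\ell(x). \tag{1}$$
In the coordinates given by $z$ and a basis of $\Gamma$, its update is affine with integer coefficients. Its guard is a conjunction of linear inequations with rational coefficients, whose denominators can be cleared. So termination of (1) is decidable by [7]. If $\Gamma=\{0\}$, one just evaluates the guard at $z$.

An infinite run of (1) unfolds into an infinite run of $Q$. Conversely, by Lemma 8, every infinite run of $Q$ has a suffix which is the unfolding of a run of (1) for one of the kept tuples. Hence, $Q$ terminates iff all these finitely many loops terminate. ∎

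### Proof of Lemma 12

We use the standard correspondence between residues and digit sequences, cf. [11]. If $x\equiv y\pmod q$, then $T(x)-T(y)=p(x-y)/q$. As $p$ and $q$ are coprime, induction on $n$ shows that $x\equiv y\pmod{q^n}$ holds iff $T^i(x)\equiv T^i(y)\pmod q$ for all $i<n$.

Thus, $x\mapsto(T^i(x)\bmod q)_{i<n}$ induces an injection from $\mathbb Z/q^n\mathbb Z$ to $\{0,\dots,q-1\}^n$. By counting, it is a bijection. So some residue class modulo $q^{2L+1}$ is mapped to $0^L10^L$. If $T^t(o)$ lies in this class, then $\tau=t+L$ satisfies Def. 11.

Finally, the trajectory of any $o\ge q$ is strictly increasing, so the conjecture applies to it. ∎

### Proof of Lemma 13

For $n\le a$ and $i\ge1$, we have $S^i\delta_a(n)=0$. For $n>a$, we have
$$S\delta_a(n)=1,\qquad S^2\delta_a(n)=n-1-a,\qquad S^3\delta_a(n)=\tbinom{n-1-a}{2}. \tag{2}$$
Note that 0 lies between $3u$ and $-2u$. So all three functions vanish for $n\le\min\{3u,-2u\}$.

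Now let $n>\max\{3u,-2u\}$. Then $E_u(n)=1-1=0$ and $V_u(n)=2+3-5=0$. Furthermore, $W_u(n)=-2\cdot3u-3\cdot(-2u)=0$.

For such $n$, the two sums in the lemma equal $SE_u(n)$ and $SW_u(n)$. By (2), we get $SE_u(n)=-3u$. For the second sum, we use
$$\tbinom{n-1-a}{2}=\tbinom{n-1}{2}-a\big(n-\tfrac32\big)+\tfrac{a^2}{2}.$$
In the combination $SW_u(n)$, the terms of degree 0 and 1 in $a$ cancel. This leaves
$$SW_u(n)=\tfrac12\big(2\cdot9u^2+3\cdot4u^2\big)=15u^2 .$$
∎

### Proof of Lemma 16

Let $(u_1,\dots,u_k)$ be a solution of $P$. We first define the response of each counter to a single pulse. For $1\le j\le m$, let
$$R_j=S\Big(\sum_{i=1}^k\big(a_{ji}W_{u_i}-5b_{ji}E_{u_i}\big)+15c_j\delta_0\Big).$$
By Lemma 13, we have $R_j(n)=15P_j(u)=0$ for all large $n$. So $R_j$ has finite support.

Let $(\Phi_1,\dots,\Phi_{k+m})=(W_{u_1},\dots,W_{u_k},R_1,\dots,R_m)$. For $1\le l\le k+m$, define
$$u_{k+l}=\sum_n\Phi_l(n),\qquad H_l=S\big(3\Phi_l+E_{u_{k+l}}\big).$$
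For large $n$, we get $H_l(n)=3u_{k+l}-3u_{k+l}=0$. So $H_l$ has finite support as well.

Let $n_0=3\max_{i\le2k+m}|u_i|$. Given $o\ge q$, put $o_t=T^t(o)$. For any $F$ with finite support, define
$$F^*(n)=\sum_{t\ge0}\chi(o_t)\,F(n-t).$$
For $n\ge n_0$, let the state at time $n$ be given by
$$x=o_n,\qquad y_i=o_{n-3u_i},\qquad z_i=o_{n+2u_i},$$
$$e_i=E_{u_i}^*(n),\quad v_i=V_{u_i}^*(n),\quad w_i=W_{u_i}^*(n),\quad r_j=R_j^*(n),\quad h_l=H_l^*(n).$$

The updates of $x,y_i,z_i$ clearly hold. Moreover, at time $n$ we have
$$\chi(x)=\delta_0^*(n),\qquad\chi(y_i)=\delta_{3u_i}^*(n),\qquad\chi(z_i)=\delta_{-2u_i}^*(n).$$
The map $F\mapsto F^*$ is linear. If both $F$ and $SF$ have finite support, then $(SF)^*(n+1)=(SF)^*(n)+F^*(n)$. Applying this to the definitions of $E_{u_i},V_{u_i},W_{u_i},R_j,H_l$ yields exactly the updates of the counters in Def. 15.

Finally, we have $o_n\ge q$ and $|F^*(n)|\le\sum_t|F(t)|$ for all $n$. So the guard holds at all times if $C$ is the maximum of $\sum_t|F(t)|$ over all $F$ among the $W_{u_i}$ and $H_l$. ∎

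### Proof of Lemma 17

We write $v_i(n)$ for the value of $v_i$ before step $n$, and similarly for all other expressions. A variable has a pulse in step $n$ if $\chi$ of its value before this step is 1. The value $C$ is constant and non-negative. Let
$$d_l=3\rho_l+e_{k+l}.$$
Since $v_i(n)=w_i(n+1)-w_i(n)$ and $d_l(n)=h_l(n+1)-h_l(n)$, the guard implies
$$|v_i(n)|\le2C\quad\text{and}\quad|d_l(n)|\le2C\qquad\text{for all } n. \tag{3}$$
Call a step *quiet* if none of the variables $x,y_i,z_i$ has a pulse in it. Let $\ell=2C+1$.

**Claim 1.** *If the steps $\alpha,\dots,\alpha+\ell-1$ are quiet, then $v_i(\alpha)=g_j(\alpha)=d_l(\alpha)=0$ for all $i,j,l$.*

During these steps, all $e_i$ and $v_i$ are constant. So $w_i$ changes by $\ell\,v_i(\alpha)$. The guard bounds this change by $2C<\ell$, and hence $v_i(\alpha)=0$.

Thus, all $w_i$ and $g_j$ are constant as well, and $d_{k+j}$ changes by $3\ell\,g_j(\alpha)$. By (3), this change is at most $4C<3\ell$ in absolute value. Hence, $g_j(\alpha)=0$.

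Now all $\rho_l$ and $d_l$ are constant. So $h_l$ changes by $\ell\,d_l(\alpha)$, and the guard gives $d_l(\alpha)=0$. This proves Claim 1.

**Claim 2.** *There are $\alpha<\tau<\beta$ such that $x$ has exactly one pulse in $I=\{\alpha,\dots,\beta-1\}$, namely in step $\tau$, and all $v_i,g_j,d_l$ vanish at the times $\alpha$ and $\beta$.*

Let $J=(2k+m)(2C+2)$ and $L=(J+1)\ell$. Since the initial value of $x$ is good, there is a $\tau\ge L$ such that the only pulse of $x$ in the steps $\tau-L,\dots,\tau+L$ is in step $\tau$.

Suppose that $y_i$ has $A$ pulses and $z_i$ has $B$ pulses in these steps. Then $v_i$ changes by $2A+3B-5$, which is at most $4C$ by (3). So $A+B\le2C+2$. Hence, apart from $\tau$, at most $J$ of these steps are not quiet.

Split both $\tau-L,\dots,\tau-1$ and $\tau+1,\dots,\tau+L$ into $J+1$ blocks of $\ell$ consecutive steps. On each side of $\tau$, some block consists of quiet steps only. Let $\alpha$ and $\beta$ be the first steps of such blocks before and after $\tau$, respectively. Then Claim 2 follows from Claim 1.

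**Reading off the delays.** For any channel $i$, let $A$ and $B$ now count the pulses of $y_i$ and $z_i$ in $I$. We have $0=v_i(\beta)-v_i(\alpha)=2A+3B-5$, and therefore $A=B=1$. Let these two pulses occur in the steps $\tau+\eta_i$ and $\tau+\zeta_i$.

Since $x$ and $y_i$ both have one pulse in $I$, we get $e_i(\beta)=e_i(\alpha)$ for every channel. Together with $d_l(\alpha)=d_l(\beta)=0$, this implies
$$\rho_l(\beta)=\rho_l(\alpha)\qquad\text{for all }1\le l\le k+m. \tag{4}$$

Now let $i\le k$. As $v_i(\alpha)=0$, for all $\alpha\le n\le\beta$ we have
$$e_i(n)=e_i(\alpha)+S(\delta_{\eta_i}-\delta_0)(n-\tau),$$
$$w_i(n)=w_i(\alpha)+S^2(2\delta_{\eta_i}+3\delta_{\zeta_i}-5\delta_0)(n-\tau).$$
For $n=\beta$, equations (2) and (4) yield $2\eta_i+3\zeta_i=0$. Hence, there is a $u_i\in\mathbb Z$ with $\eta_i=3u_i$ and $\zeta_i=-2u_i$. So for $n\in I$ we obtain
$$e_i(n)=e_i(\alpha)+E_{u_i}(n-\tau)\qquad\text{and}\qquad w_i(n)=w_i(\alpha)+W_{u_i}(n-\tau).$$

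**Checking the equations.** Both $\tau+3u_i$ and $\tau-2u_i$ lie in $I$. So by Lemma 13, the supports of $E_{u_i}$ and $W_{u_i}$ are contained in $I-\tau$. Summing the update of $r_j$ over all steps in $I$ gives
$$\begin{aligned}
r_j(\beta)-r_j(\alpha)&=(\beta-\alpha)\,g_j(\alpha)+\sum_{i=1}^k\big(15a_{ji}u_i^2+15b_{ji}u_i\big)+15c_j\\
&=15P_j(u),
\end{aligned}$$
because $g_j(\alpha)=0$. The left-hand side is 0 by (4). Thus, $(u_1,\dots,u_k)$ solves $P$. ∎

### Proof of Theorem 18

By $\mathrm H(p/q)$, there is a constant $s\ge1$ such that fewer than $s$ chains are not good. Given $P$, let $\mathcal L_P^s$ execute $s$ copies of $\mathcal L_P$ simultaneously on disjoint variables. Let $x^{(1)},\dots,x^{(s)}$ be the copies of $x$. The guard of $\mathcal L^s_P$ is the conjunction of the $s$ guards and
$$x^{(1)}<\dots<x^{(s)}\ \wedge\ q\,(x^{(s)}+1)\le p\,x^{(1)}. \tag{5}$$
The last inequation is equivalent to $x^{(s)}<T(x^{(1)})$. We show that $\mathcal L^s_P$ has an infinite run iff $P$ is solvable.

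Suppose that $P$ is solvable. Choose $o\ge q$ so large that $o+s<T(o+1)$, and apply Lemma 16 to $o+1,\dots,o+s$ with the same $n_0$. The values $o+1,\dots,o+s$ satisfy (5). Since $T$ is strictly increasing, (5) is preserved when $T$ is applied to all $x^{(i)}$. So the $s$ runs form an infinite run of $\mathcal L^s_P$.

Conversely, consider an infinite run of $\mathcal L_P^s$. If $x^{(i)}<x^{(j)}$ were in the same chain, then $x^{(j)}\ge T(x^{(i)})\ge T(x^{(1)})$, which contradicts (5). So the initial values lie in $s$ distinct chains, and one of them is good. By Lemma 17 for this copy, $P$ is solvable.

The loop $\mathcal L^s_P$ is computable from $P$. In each copy, list the variables in the order $x,y_i,z_i,C,e_i,v_i,w_i,r_j,h_l$. As $\chi$ contributes nothing to the linear part, the linear part is triangular with the diagonal entries $p/q$ and $1$. For the undecidable family of Sect. 4.3, both $k$ and $m$ are fixed, and hence so is the number of variables. The last statement of the theorem follows from the encoding in Sect. 2.1. ∎

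### Proof of Corollary 19

In case (a), every eigenvalue of the linear part is an integer or a rational number in $[0,1)$. The encoding from Sect. 2.1 only adds the eigenvalue 0. So it is a tame deterministic loop, and Thm. 9 applies. Case (b) follows from Thm. 18 with $p/q=\lambda$. ∎
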